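# Classical r-matrices as quadratic Poisson brackets: a converse to Kupershmidt's theorem and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupershmidt showed that a skew $\mathcal O$-operator on a differential-difference Lie algebra defines a quadratic Poisson bracket on the dual space. We prove an exact converse for the current algebra of any complex simple Lie algebra, in any number of continuous and discrete variables. In rank at least two we determine all local translation-invariant quadratic Poisson brackets that have the coadjoint invariants as Casimirs. Besides the r-matrix brackets there are exactly two further families. We also extend the Belavin–Drinfeld classification to differential-difference operators.

## 1. Setting and results

### 1.1. Notation

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$. Identify it with its dual by a nondegenerate invariant form $(\,,)$, taken to be the trace form for $\mathfrak{sl}_n$.

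Fix $m,d\ge0$, the numbers of continuous and discrete variables. Write the group $\Lambda=\mathbb C^m\times(\mathbb C^\times)^d$ additively. For $k=(\kappa,z)\in\Lambda$, let $\epsilon^k(t,t')=e^{\kappa\cdot t}z^{t'}$, a function on $\mathbb R^m\times\mathbb Z^d$. These functions form a basis of an algebra $A$. Let $\int:A\to\mathbb C$ extract the coefficient of $\epsilon^0=1$, and put
$$L=\mathfrak g\otimes A,\qquad \langle X,Y\rangle=\textstyle\int(X,Y).$$

A multilinear map is *local* if
$$F(x_1\epsilon^{k_1},\dots,x_s\epsilon^{k_s})=F_{k_1,\dots,k_s}(x_1,\dots,x_s)\,\epsilon^{k_1+\dots+k_s},$$
where the *symbol* $F_{k_1,\dots,k_s}$ is a regular function on $\Lambda^s$. Local maps are exactly the multilinear differential-difference operators with constant coefficients. A multilinear density is a sum of total derivatives and differences exactly when its symbol vanishes on $\sum k_i=0$. Thus identities under $\int$ are the usual identities of the formal variational calculus. A local operator $O:L\to L$ is *skew* if $O_k^t=-O_{-k}$. The case $m=d=0$ is $L=\mathfrak g$.

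A *quadratic bivector* is a skew form $Q_u(X,Y)=\langle Q(u)X,Y\rangle$, where $Q(u)X$ is local, linear in $X$ and homogeneous quadratic in $u\in L$. It is *Poisson* if
$$J(Q)(X,Y,Z):=\sum_{\rm cyc}(\partial_{Q(u)X}Q)(Y,Z)=0,$$
where $\partial_v$ is the derivative in $u$ along $v$. Put $J(Q,Q')=J(Q+Q')-J(Q)-J(Q')$.

The Lie–Poisson bracket, and Kupershmidt's bracket for a skew local $O$, are
$$\pi(u)X=[u,X],\qquad K_O(u)X=[u,O[u,X]].$$
For $\mathfrak{sl}_n$ we also put
$$x\circ y=xy+yx-\tfrac2n\operatorname{tr}(xy),\qquad D(u)X=[u^2,X]=[u,u\circ X].$$
Both vanish for $n=2$. Outside type $A$, terms containing $\circ$ or $D$ are absent and their coefficient $c$ is $0$.

The modified Yang–Baxter equation is
$$[Ox,Oy]-O([Ox,y]+[x,Oy])=-c^2[x,y]\qquad(x,y\in L).\tag{YB$_c$}$$
Its *solutions* will always be skew and local. The solutions of (YB$_0$) are Kupershmidt's skew $\mathcal O$-operators with constant coefficients.

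We consider three properties of $Q$.

* **(Cas)** The coadjoint invariants $\int\varphi P(u)$ are Casimirs. That is, $Q(u)(\varphi\nabla P(u))=0$ for all $\varphi\in A$ and all invariant polynomials $P$ on $\mathfrak g$.
* **(Com)** $Q$ is compatible with the linear bracket: $J(Q,\pi)=0$.
* **(Act)** The coadjoint action is infinitesimally Hamiltonian, as in [Ku, (5.34), (5.44)]. That is, for some local bilinear $\delta$ and all $w\in L$,
$$(w\cdot Q)(Y,Z):=(\partial_{[w,u]}Q)(Y,Z)+Q([w,Y],Z)+Q(Y,[w,Z])=\langle w,\delta([u,Y],[u,Z])\rangle .$$

### 1.2. Previously known results

Kupershmidt [Ku, §6] proved that (YB$_0$) makes $K_O$ a Poisson bracket with all three properties. His theorem holds for arbitrary differential-difference Lie algebras, and he gives no converse.

The finite-dimensional case is due to Kupershmidt and Stoyanov [KS]. They also showed that (YB$_0$) is necessary for $K_O$ to be Poisson, provided a certain linear map is injective.

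For $m=d=0$, Donin [Do] described the brackets for which the action of a given Poisson–Lie group is Poisson; see also [DGS]. He obtained the pencil spanned by $\pi$ and $K_O+cD$ for $\mathfrak{sl}_n$, and showed that it has no analogue with $c\ne0$ in other types. The finite-dimensional case of Theorem A under (Com) and (Act) is essentially his. Quadratic r-matrix brackets on associative algebras go back to [STS, LP], and I do not claim the Jacobi identity for $K_O+cD$ as new. Further linear-quadratic pencils are constructed in [PS, PSk].

For $c\neq0$, the solutions of (YB$_c$) were classified by Belavin and Drinfeld [BD] when $m=d=0$. Gubarev and Kozlov [GK] solved the conformal Yang–Baxter equation for $\mathfrak{sl}_2$ with $m=1$, $d=0$. The general theory of factorizable Lie conformal bialgebras is developed in [XBH].

### 1.3. New results

**Theorem A (converse).** *Let $\mathfrak g$ be any complex simple Lie algebra. For a quadratic Poisson bivector, any two of (Cas), (Com), (Act) imply the third. The quadratic Poisson bivectors with these properties are exactly:*

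* *$K_O$ with $O$ a solution of (YB$_0$), if $\mathfrak g$ is not of type $A$;*
* *$K_O+cD$ with $c\in\mathbb C$ and $O$ a solution of (YB$_c$), if $\mathfrak g=\mathfrak{sl}_n$.*

*The bivector determines $O$.*

So outside type $A$, Kupershmidt's construction is a bijection. The main theorem assumes only (Cas).

**Theorem B (classification).** *Let $r\ge2$. The quadratic Poisson bivectors satisfying (Cas) form the following three disjoint families.*

1. *The bivectors of Theorem A.*
2. *$K_O+(e,u)\,\pi$, where $e\in\mathfrak g$ is nonzero and nilpotent, $O$ solves (YB$_0$), and*
$$[e,OX]=(e,X)\,e\qquad(X\in L).$$
3. *For $\mathfrak g=\mathfrak{sl}_n$ only: $K_O+cD-2c\operatorname{tr}(Eu)\,\pi$, where $c\ne0$, $E$ is an idempotent matrix of rank one, $O$ solves (YB$_c$), and*
$$[E,OX]=c\,[E,[E,X]]\qquad(X\in L).$$

Every nonzero nilpotent $e$ occurs in family 2. Choose $h$ with $[h,e]=2e$ and take $OX=\frac12((h,X)e-(e,X)h)$. This simplest member is $(e,u)$ times the Dirac bracket for the constraints $h,e$.

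Every $E$ occurs in family 3. For $E=E_{11}$, let $O=\pm c$ on strictly upper and lower triangular matrices, and let $O$ be any skew local operator on diagonal matrices.

The third theorem lists the solutions of (YB$_c$) for $c\neq0$. By scaling we may take $c=1$. A *shifted Belavin–Drinfeld datum* consists of:

* a triangular decomposition $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$;
* an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between sets of simple roots, under whose iteration every element eventually leaves $\Gamma_1$;
* an isomorphism $\theta:\mathfrak s_1\to\mathfrak s_2$ of the corresponding semisimple subalgebras, with $\theta\mathfrak g_{\pm\alpha}=\mathfrak g_{\pm\tau\alpha}$ for $\alpha\in\Gamma_1$;
* a vector in $\mathbb Z^d$ for each simple ideal of $\mathfrak s_1$.

Let $\Theta:\mathfrak s_1\otimes A\to\mathfrak s_2\otimes A$ be $\theta$ composed, on each simple ideal, with the shift by its vector. Let $\Theta_+$ be the nilpotent operator on $\mathfrak n_+\otimes A$ that equals $\Theta$ on the root spaces in $\mathfrak s_1$ and vanishes on the others.

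**Theorem C.** *A skew local operator $O$ solves (YB$_1$) if and only if, for some shifted datum, it preserves $\mathfrak n_\pm\otimes A$ and $\mathfrak h\otimes A$ and satisfies*
$$O=\frac{1+\Theta_+}{1-\Theta_+}\ \text{ on }\mathfrak n_+\otimes A,\qquad O(1-\Theta)=1+\Theta\ \text{ on }(\mathfrak h\cap\mathfrak s_1)\otimes A.\tag{1}$$
*For each datum, these solutions form a nonempty affine space over the skew matrix differential-difference operators of size $r-|\Gamma_1|$ with constant coefficients.*

In particular, derivatives can occur only in the Cartan part of $O$.

To my knowledge, Theorem B is new even for $m=d=0$. Theorems A and C are new for $m+d>0$, apart from the case of Theorem C covered by [GK]. All three concern simple $\mathfrak g$ and constant coefficients. I do not list the solutions of (YB$_0$), a problem that contains the classification of quasi-Frobenius subalgebras of $\mathfrak g$.

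## 2. Lemmas on simple Lie algebras

Below, $\mathfrak h$ denotes a Cartan subalgebra and $e_\alpha$ a root vector, with $(e_\alpha,e_{-\alpha})=1$. Let $P_1=\frac12(a,a),P_2,\dots,P_r$ be basic homogeneous invariants. Only $P_1$ has degree 2. Degree 3 occurs only for $\mathfrak{sl}_n$ with $n\ge3$, where it occurs once, with gradient proportional to $a\circ a$.

We use three classical theorems.

* **Kostant [Ko].** For regular $a$, the $\nabla P_i(a)$ form a basis of the centralizer of $a$. Every polynomial map $f:\mathfrak g\to\mathfrak g$ with $[a,f(a)]=0$ is uniquely $\sum f_i\nabla P_i$ with polynomial $f_i$. In particular, such an $f$ is scalar if it is linear. If it is quadratic, it equals $\lambda(a)a+c\,a\circ a$ with $\lambda\in\mathfrak g^*$.
* **Dixmier [Di].** If a polynomial map $f:\mathfrak g\to\mathfrak g$ satisfies $(f,\nabla P)=0$ for all invariants $P$, then $f(a)=[a,F(a)]$ with $F$ polynomial. For homogeneous $f$, one can take $F$ homogeneous of degree one less.
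* **Belavin–Drinfeld [BD].** Theorem C holds for $m=d=0$.

**Lemma 1.** *A bilinear map on $\mathfrak g$ that vanishes on $\mathfrak h\times\mathfrak h$ for every $\mathfrak h$ factors through the Lie bracket.*

*Proof.* It suffices to treat a scalar form $(f(a),y)$. We have $(f,\nabla P)=0$ on regular semisimple elements, hence everywhere. By Dixmier's theorem $f(a)=[a,z]$ for a fixed $z$, and the form is $-(z,[a,y])$. ∎

**Lemma 2.** *Let $r\ge2$, and let $B:\mathfrak g\times\mathfrak g\to\mathfrak g$ be bilinear with $B(\mathfrak h,\mathfrak h)\subset\mathfrak h$ for every $\mathfrak h$. Then*
$$B(y,a)=R[a,y]+\lambda(a)y+\nu(y)a+c\,y\circ a$$
*for unique $R\in\operatorname{End}\mathfrak g$, $\lambda,\nu\in\mathfrak g^*$ and $c$.*

*Proof.* By density, $B(a,a)$ commutes with $a$. Kostant's theorem therefore gives the required form for the symmetric part of $B$. So assume that $B$ is alternating.

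Fix $\mathfrak h$. For $\xi\in\mathfrak h^*$, the kernel of $\xi$ is closed under $B$ exactly when $\xi\wedge\xi B=0$ in $\bigwedge^3\mathfrak h^*$. This holds for each root $\alpha$, because $\ker\alpha=\mathfrak h\cap\exp(\operatorname{ad}e_\alpha)\mathfrak h$.

A quadratic form on $\mathfrak h^*$ that vanishes on all roots is zero. Indeed, the sum of the simple roots along a path in the Dynkin diagram is a root. By induction on distance, the polar form then vanishes on every pair of simple roots.

Hence every hyperplane of $\mathfrak h$ is closed under $B$, so $B(y,a)\in\operatorname{span}(y,a)$ for $y,a\in\mathfrak h$. For $a\neq0$, the operator $B(\cdot,a)$ acts on $\mathfrak h/\mathbb Ca$ as a scalar. This scalar is $\lambda_{\mathfrak h}(a)=\operatorname{tr}_{\mathfrak h}B(\cdot,a)/(r-1)$, which is linear in $a$. By skew-symmetry,
$$B(y,a)=\lambda_{\mathfrak h}(a)y-\lambda_{\mathfrak h}(y)a\qquad(y,a\in\mathfrak h).$$

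Expand $B(\nabla P_2(a),a)$ by Kostant's theorem. The coefficient of $\nabla P_2$ is a linear form $\lambda$ on $\mathfrak g$, and it restricts to $\lambda_{\mathfrak h}$ on every $\mathfrak h$. Now apply Lemma 1 to $B(y,a)-\lambda(a)y+\lambda(y)a$.

For uniqueness, suppose $B=0$. Setting $y=a$ gives $c=0$. Taking independent commuting $y,a$ gives $\lambda=\nu=0$, and then $R=0$. ∎

**Lemma 3.** *Let $s=2$, or let $s=3$ and $r\ge2$. An $s$-linear form on $\mathfrak g$ that vanishes on $(\mathfrak h^\perp)^s$ for every $\mathfrak h$ is zero.*

*Proof.* The span $S$ of all $(\mathfrak h^\perp)^{\otimes s}$ is a submodule of $\mathfrak g^{\otimes s}$. Fix $\mathfrak h$, and consider pure tensors whose entries are root vectors or elements of $\mathfrak h$. We show that they lie in $S$, by induction on the number of entries in $\mathfrak h$. If there are none, this holds by definition.

Otherwise replace one such entry by $e_\alpha$, where $\alpha$ differs from the roots in the other slots, and apply $e_{-\alpha}$. By induction, all resulting terms lie in $S$ except possibly the one with $[e_{-\alpha},e_\alpha]$ in the chosen slot. So that term lies in $S$ too. At most $s-1$ roots were excluded, and under our hypotheses the remaining roots span $\mathfrak h^*$. ∎

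For $\mathfrak{sl}_n$ and $\alpha(a)=a_i-a_j$, put $\sigma_\alpha(a)=a_i+a_j$. Then $a\circ e_{\pm\alpha}=\sigma_\alpha(a)e_{\pm\alpha}$ for $a\in\mathfrak h$.

**Lemma 4.** *Let $r\ge2$ and $\lambda\in\mathfrak h^*$. If $\lambda+c\sigma_\alpha$ vanishes on $\ker\alpha$ for every root $\alpha$, then $\lambda=0$ and $c=0$.*

*Proof.* If $c=0$, use that the kernels span $\mathfrak h$. For $\mathfrak{sl}_n$ with $n\ge3$, the hypothesis gives $\lambda(1-nE_{ii})+2c=0$ for each $i$. Summing over $i$ gives $c=0$. ∎

## 3. A normal form

**Lemma 5.** *Let $W:L\to L$ be local and quadratic, with $(W(u),\nabla P(u))=0$ in $A$ for all invariants $P$. Then $W(u)=[u,Fu]$ for a local linear $F$.*

*Proof.* Write $W(u)=W(u,u)$ with $W$ symmetric bilinear. Take $u=a\epsilon^k$. Dixmier's theorem gives $W_{k,k}(a,a)=[a,F_ka]$. Using a fixed linear right inverse of the map $F\mapsto(a\mapsto[a,Fa])$ onto its image, we can choose $F_k$ regular in $k$. After subtracting $[u,Fu]$, we may assume $W(a\epsilon^k)=0$ for all $a,k$.

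Let $v\in\mathfrak h\otimes A$, $h\in\mathfrak h$, $\psi\in A$ and $\gamma=\exp(\psi\operatorname{ad}e_\alpha)$. Then
$$(W(\gamma v),\gamma h)=0.$$
At points where $v$ is regular, this follows from the hypothesis and Kostant's theorem. At other points it follows by adding a generic constant element of $\mathfrak h$ to $v$ and passing to the limit.

For $\psi=0$ this says $W(v)\perp\mathfrak h$. For $\alpha(h)=1$, the part linear in $\psi$ is
$$\psi\,(W(v),e_\alpha)=-2\,(W(v,\psi\,\alpha(v)e_\alpha),h).$$
The left side vanishes for $v=a\epsilon^k$. So $(W(a\epsilon^k,\psi e_\alpha),h)=0$ for all $\psi$ whenever $\alpha(a)\ne0$. By linearity, the right side vanishes for every $v$. Hence $W=0$ on $\mathfrak h\otimes A$, for every $\mathfrak h$.

By Lemma 1, $W_{k,l}(a,b)=M_{k,l}[a,b]$, with $M_{l,k}=-M_{k,l}$. Polarizing $(W(u),u)=0$ gives, for all $k,l,p$,
$$(M_{k,l}[a,b],x)+(M_{l,p}[b,x],a)+(M_{p,k}[x,a],b)=0.$$
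Taking $p=l$ and $x=b$ gives $[b,M_{k,l}^tb]=0$, so $M_{k,l}$ is scalar. The identity now says $M_{k,l}+M_{l,p}+M_{p,k}=0$. Thus $M_{k,l}=M_{0,l}-M_{0,k}$, and $W(u)=[u,F'u]$ with $F'_k=2M_{0,k}$. ∎

Let $Q$ be a quadratic bivector satisfying (Cas). By skew-symmetry, Lemma 5 applies to each map $u\mapsto\epsilon^{-q}Q(u)(y\epsilon^q)$. These maps span a finite-dimensional space and depend regularly on $q$. Choosing $F$ on a basis of that space, we obtain a local bilinear $B$ with
$$Q(u)Y=[u,B(Y,u)].\tag{2}$$
Skew-symmetry of $Q$ means $\langle B(X,u),[u,X]\rangle=0$. In symbols, for $k+l+p+q=0$,
$$(B_{q,k}(y,a),[b,x])+(B_{q,l}(y,b),[a,x])+(B_{p,k}(x,a),[b,y])+(B_{p,l}(x,b),[a,y])=0.\tag{3}$$

**Lemma 6.** *In any rank, if $B_{q,k}(y,a)=R_{q,k}[a,y]$, then $Q=K_O$ for a skew local $O$. Moreover, $O\mapsto K_O$ is injective.*

*Proof.* Setting $b=y$ in (3) gives $((R_{q,k}+R_{p,l}^t)[a,y],[y,x])=0$. By Lemma 3, $R_{q,k}=-R_{p,l}^t$ whenever $k+l+p+q=0$. So $R_{q,k}=O_{q+k}$ with $O$ skew and local, and $Q=K_O$.

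If $K_O=0$, take $u$ constant and regular in $\mathfrak h$. This gives $(\mathfrak h^\perp,O_k\mathfrak h^\perp)=0$, and Lemma 3 gives $O=0$. ∎

**Proposition 7.** *Let $r\ge2$. The quadratic bivectors satisfying (Cas) are exactly*
$$Q=K_O+cD+\mu(u)\,\pi,\tag{4}$$
*with $O$ skew and local and $\mu:L\to A$ linear and local. The triple $(O,c,\mu)$ is unique.*

*Proof.* A bivector (4) has the form (2), so it satisfies (Cas) by skew-symmetry.

Conversely, take $k=l$ and $a=b$ in (3), with $a,y\in\mathfrak h$. This gives $[a,B_{q,k}(y,a)]=0$, so $B_{q,k}(\mathfrak h,\mathfrak h)\subset\mathfrak h$. By Lemma 2,
$$B_{q,k}(y,a)=R_{q,k}[a,y]+\lambda_{q,k}(a)y+\nu_{q,k}(y)a+c_{q,k}\,y\circ a.$$
The coefficients depend linearly on $B_{q,k}$, so they are regular in $(q,k)$.

Next take $a\in\ker\alpha$, $b\in\mathfrak h$ with $\alpha(b)=1$, $x=e_\alpha$ and $y=e_{-\alpha}$. Then (3) becomes
$$(\lambda_{q,k}-\lambda_{p,k})(a)+(c_{q,k}-c_{p,k})\sigma_\alpha(a)=0,$$
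for arbitrary $p,q,k$. By Lemma 4, $\lambda_{q,k}$ and $c_{q,k}$ do not depend on $q$.

The condition $\langle B(X,u),[u,X]\rangle=0$ is preserved when the two arguments of $B$ are exchanged. So $\nu_{q,k}$ and $c_{q,k}$ do not depend on $k$. The last three terms of $B(Y,u)$ are therefore $\mu(u)Y+\nu(Y)u+c\,Y\circ u$, with $\mu,\nu:L\to A$ local and $c$ constant. They contribute $\mu(u)\pi+cD$ to $Q$, and Lemma 6 handles the rest.

For uniqueness, suppose (4) vanishes. Take $u=a\epsilon^k$ with $a\in\mathfrak h$, and evaluate on $e_\alpha$ and $e_{-\alpha}\epsilon^{-2k}$. After division by $\alpha(a)$, we find that $\mu_k|_{\mathfrak h}+c\sigma_\alpha$ is a multiple of $\alpha$. Lemma 4 gives $c=0$ and $\mu=0$. Lemma 6 gives $O=0$. ∎

## 4. The Jacobi identity

From now on $\xi=[u,X]$, $\eta=[u,Y]$ and $\zeta=[u,Z]$, so that $K_O(Y,Z)=\langle\eta,O\zeta\rangle$. For fixed $\varphi\in A$ and any $w\in L$, the definitions give
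$$w\cdot(\varphi\pi)=0,\qquad w\cdot D=0,\qquad (w\cdot K_O)(Y,Z)=\langle w,[O\eta,\zeta]+[\eta,O\zeta]\rangle.\tag{5}$$
Put
$$T_c(x,y,z)=\sum_{\rm cyc}\langle x,[Oy,Oz]\rangle+c^2\langle x,[y,z]\rangle.$$
Since $O$ is skew, (YB$_c$) is equivalent to $T_c=0$.

**Lemma 8.** *In any rank, $K_O+cD$ satisfies (Cas), (Com) and (Act). For $Q$ as in (4),*
$$J(Q)(X,Y,Z)=-T_c(\xi,\eta,\zeta)+\sum_{\rm cyc}\int\mu(Q(u)X)\,(u,[Y,Z]).\tag{6}$$

*Proof.* We have $(\partial_vK_O)(Y,Z)=\langle v,[Y,O\zeta]-[Z,O\eta]\rangle$. Therefore
$$J(K_O)=\sum_{\rm cyc}\langle u,[O\xi,[Y,O\zeta]]-[O\zeta,[Y,O\xi]]\rangle=\sum_{\rm cyc}\langle\eta,[O\xi,O\zeta]\rangle=-T_0(\xi,\eta,\zeta).$$

Let $I$ be $D$ or $\varphi\pi$. The same derivative formula gives
$$\sum_{\rm cyc}(\partial_{I(u)X}K_O)(Y,Z)=-\sum_{\rm cyc}\big(I([O\xi,Y],Z)+I(Y,[O\xi,Z])\big).$$
By (5) with $w=O\xi$, this cancels $\sum_{\rm cyc}(\partial_{[u,O\xi]}I)(Y,Z)$. So $J(K_O,I)=0$.

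The Jacobi identity for commutators gives $J(\varphi\pi)=0$ and
$$J(D,\varphi\pi)=2\sum_{\rm cyc}\int\varphi\operatorname{tr}([u^2,X][Y,Z])=0.$$

Finally, $J(D)=-\langle\xi,[\eta,\zeta]\rangle$. This is a pointwise identity, and it suffices to check it for diagonal $u$. There it reduces to
$$\sum_{\rm cyc}(u_i+u_j)^2(u_i-u_j)=-(u_i-u_j)(u_j-u_k)(u_k-u_i).$$

Now expand $J(Q)$. The terms in which $\mu(u)$ is not differentiated are those just computed, with $\varphi=\mu(u)$. The other terms form the sum in (6). The computations also prove (Com) for $K_O+cD$. Property (Act) follows from (5), and (Cas) from the form (2). ∎

**Proposition 9.** *Let $r\ge2$. The bivector (4) is Poisson if and only if $O$ solves (YB$_c$) and $N(u,X):=\mu(Q(u)X)$ vanishes identically.*

*Proof.* Sufficiency follows from (6). Suppose $J(Q)=0$.

Take $u=a\in\mathfrak h$ constant and $X=e_\beta\epsilon^p$. Then $N(a,X)=f(a)\epsilon^p$ for a quadratic form $f$ on $\mathfrak h$. Take $Y=e_\alpha$ and $Z=e_{-\alpha}\epsilon^{-p}$, with $\alpha\ne\pm\beta$. By (6), $f\alpha$ is a constant multiple of $\alpha^2\beta$, so $f\in\mathbb C\,\alpha\beta$. There are two non-proportional choices of $\alpha$, hence $f=0$.

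So the sum in (6) vanishes when $u\in\mathfrak h$ and $X,Y,Z\in\mathfrak h^\perp\otimes A$. Each symbol of $T_c$ therefore vanishes on $(\mathfrak h^\perp)^3$ for every $\mathfrak h$. By Lemma 3, $T_c=0$.

Now the sum in (6) vanishes for all arguments. Take $Y=(\operatorname{ad}u)^2X$, so that $(u,[X,Y])=0$. Since $Z$ is arbitrary,
$$N(u,X)\,(\operatorname{ad}u)^3X=N(u,Y)\,(\operatorname{ad}u)X.$$
Thus $N(u,X)$ vanishes at each point where $(\operatorname{ad}u)X$ and $(\operatorname{ad}u)^3X$ are independent. This is a Zariski open condition on the values of $u$ and $X$. It is nonempty: take $u\in\mathfrak h$ generic and $X=e_\alpha+e_\beta$. Adding generic constants to $u$ and $X$ and passing to the limit gives $N=0$. ∎

## 5. Proof of Theorem B

By Propositions 7 and 9, it remains to solve $N=0$. Write $\mu(a\epsilon^k)=(\ell_k,a)\epsilon^k$ with $\ell_k\in\mathfrak g$. By skew-symmetry, $N=0$ means $Q(u)(\ell_j\epsilon^{-j})=0$ for all $j$ and $u$.

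A local linear $F$ satisfies $[u,Fu]=0$ exactly when it is a constant scalar. Indeed, $u=a\epsilon^k$ shows that each $F_k$ is scalar, and $u=a\epsilon^k+b\epsilon^l$ shows that $F_k=F_l$. So $N=0$ is equivalent to the existence of scalars $\lambda_j$ with
$$O_{k-j}[a,\ell_j]+c\,a\circ\ell_j+(\ell_k,a)\ell_j=\lambda_ja\qquad(a\in\mathfrak g,\ j,k\in\Lambda).\tag{7}$$

**The symbol $\ell_j$ is constant.** Put $k=j$ in (7). Modulo scalar operators, $(\ell_j,\cdot)\ell_j$ is then a fixed linear function of $\ell_j$. Suppose the $\ell_j$ were unbounded. Dividing by $\|\ell_j\|^2$ and passing to a limit would give $\ell\ne0$ for which the rank-one operator $(\ell,\cdot)\ell$ is scalar. This is impossible. A bounded regular function on $\Lambda$ is constant, so $\ell_j=\ell$, and hence $\lambda_j=\lambda$.

Transposing (7) gives the equivalent condition
$$[\ell,OX]=c\,\ell\circ X+(\ell,X)\ell-\lambda X\qquad(X\in L).\tag{8}$$
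The case $\ell=0$ gives the bivectors listed in Theorem A. Assume $\ell\neq0$, and let $\mathfrak z$ be its centralizer in $\mathfrak g$. By (7),
$$c\,a\circ\ell+(\ell,a)\ell=\lambda a\qquad(a\in\mathfrak z).\tag{9}$$
Note that $\ell\perp\mathfrak z$ implies $\ell\in[\mathfrak g,\ell]$, and therefore that $\ell$ is nilpotent.

**Case $c=0$.** Since $\dim\mathfrak z\ge2$, equation (9) forces $\lambda=0$ and $\ell\perp\mathfrak z$. So $e=\ell$ is nilpotent, and (8) is the condition of family 2.

**Case $c\ne0$.** Here $\mathfrak g=\mathfrak{sl}_n$ with $n\ge3$. Rescale $Q$ so that $c=1$. Define the matrices $p=\ell-\lambda/2$ and $w=2/n-\ell$. Then (9) reads
$$2pa=\operatorname{tr}(pa)\,w\qquad(a\in\mathfrak z).\tag{10}$$

Suppose $\ell$ is nilpotent. Then $\operatorname{tr}(pa)=\operatorname{tr}(\ell a)=0$ on $\mathfrak z$, so $p\mathfrak z=0$. Taking $a=\ell$ gives $\lambda=0$ and $\ell^2=0$. Since $n\ge3$, $\ell$ has at least two Jordan blocks. Choose a traceless $a$ that is scalar on each block and nonzero on a block of size two. Then $a\in\mathfrak z$ and $pa\neq0$, a contradiction.

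So $\ell\not\perp\mathfrak z$. Let $\mathcal Z=\mathbb C1+\mathfrak z$ be the matrix centralizer of $\ell$; its dimension is at least $3$. By (10), $p\mathcal Z=\operatorname{span}(p,w)$. If the scalar matrix $p+w$ were nonzero, then $p$ would be invertible and $\dim p\mathcal Z\ge3$. Hence $p=-w$ and $\lambda=4/n$.

Since $\operatorname{tr}w=2$, we get $2wa=\operatorname{tr}(wa)w$ for all $a\in\mathcal Z$. Taking $a=w$ shows that $w$, which is not nilpotent, is a nonzero multiple of an idempotent $E$. The space $w\mathcal Z=E\operatorname{Mat}_nE$ is one-dimensional, so $E$ has rank one. Thus $w=2E$ and $\mu(u)=-2\operatorname{tr}(Eu)$.

With $\ell=2/n-2E$ and $\lambda=4/n$, equation (8) becomes
$$[E,OX]=EX+XE-2EXE=[E,[E,X]].$$
This is the condition of family 3.

Conversely, all three families satisfy (8) and (YB$_c$), so they are Poisson by Proposition 9. They are disjoint by the uniqueness in Proposition 7. ∎

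## 6. Proof of Theorem A

From the definitions,
$$\begin{aligned}J(Q,\pi)(X,Y,Z)&=\sum_{\rm cyc}\big((\partial_\xi Q)(Y,Z)+Q(X,[Y,Z])\big)\\&=-\sum_{\rm cyc}\big((X\cdot Q)(Y,Z)+Q(X,[Y,Z])\big).\end{aligned}\tag{11}$$

**Step 1: (Com) and (Act) imply (Cas).** Suppose $[u,X]=0$. By (Act), $(Y\cdot Q)(Z,X)=(Z\cdot Q)(X,Y)=0$. By definition,
$$(X\cdot Q)(Y,Z)=-Q(Z,[X,Y])-Q(Y,[Z,X]).$$
So (11) and (Com) give $Q_u(X,[Y,Z])=0$. Since $[L,L]=L$, we get $Q(u)X=0$. Apply this to $X=\varphi\nabla P(u)$.

**Step 2.** Let $\mathcal K$ be the space of all $K_O$ with $O$ skew and local. We claim that (Cas), together with either other property, implies $w\cdot Q\in\mathcal K$ for all constant $w\in\mathfrak g$.

Under (Act), $\langle w,\delta(\eta,\zeta)\rangle=\langle\eta,O'\zeta\rangle$ for a local $O'$. Since $w\cdot Q$ is skew, we may replace $O'$ by its skew part.

Under (Com), write $V(u)=Q(u)w=[u,Fu]$ by Lemma 5. The first line of (11), with $X=w$, gives
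$$(w\cdot Q)(Y,Z)=-\langle\partial_\eta V,Z\rangle+\langle\partial_\zeta V,Y\rangle+\langle V,[Y,Z]\rangle=\langle F\eta,\zeta\rangle-\langle\eta,F\zeta\rangle.$$
Here the terms containing $Fu$ cancel by the Jacobi identity. So $w\cdot Q=K_{F^*-F}$.

**Step 3: rank at least two.** Write $Q$ as in (4). By (5), $w\cdot Q\equiv\mu([w,u])\pi$ modulo $\mathcal K$. Step 2 and the uniqueness in Proposition 7 give $\mu([w,u])=0$ for all $w\in\mathfrak g$ and $u\in L$. So $\mu=0$. Lemma 8 and Proposition 9 now give the theorem.

**Step 4: $\mathfrak g=\mathfrak{sl}_2$.** Here $D=0$. The action of $\mathfrak g$ on symbols is locally finite, hence completely reducible. By Step 2, $Q$ is the sum of an element of $\mathcal K$ and a $\mathfrak g$-invariant bivector $Q_0$, which again satisfies (Cas).

By complete reducibility, we can choose an invariant $B$ in (2) for $Q_0$. Every invariant bilinear map $\mathfrak{sl}_2\times\mathfrak{sl}_2\to\mathfrak{sl}_2$ is a multiple of the bracket. Lemma 6 therefore gives $Q=K_O$ for a unique $O$, and Lemma 8 gives all three properties.

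By (6), (YB$_c$) for any $c$ implies $J(K_O)=0$. Conversely, suppose $J(K_O)=0$. Let $e,h,f$ be a standard basis and $\gamma=\exp(\psi\operatorname{ad}e)$ with $\psi\in A$. Taking $u=\gamma h$ gives
$$T_0(\gamma x,\gamma y,\gamma z)=0\qquad(x,y,z\in\operatorname{span}(e,f)\otimes A).\tag{12}$$

Take $\psi=0$ and vary the basis. Each symbol of $T_0$ vanishes on triples from a generic plane in $\mathfrak g$, hence on triples from any plane. So it equals $t(p,q,s)(x,[y,z])$, where $p+q+s=0$. The function $t$ is symmetric, because $T_0$ is alternating.

Now take the part of (12) linear in $\psi=\epsilon^j$, with arguments $e\epsilon^p,f\epsilon^q,f\epsilon^s$ and $p+q+s+j=0$. It gives $t(p,q+j,s)=t(p,q,s+j)$. So $t$ depends only on its first argument. By symmetry it is a constant, say $-c^2$. Then $T_c=0$. ∎

## 7. Proof of Theorem C

We use the standard reformulation by Lagrangian subalgebras [BD, STS]. Give $\mathfrak g\oplus\mathfrak g$ the form $(x,x')-(y,y')$. For skew local $O$, put
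$$W_k=\{((O_k+1)x,(O_k-1)x):x\in\mathfrak g\}=\{(a,b):O_k(a-b)=a+b\}.$$
Then $\dim W_k=\dim\mathfrak g$ and $W_k^\perp=W_{-k}$. Equation (YB$_1$) is equivalent to
$$[W_k,W_l]\subset W_{k+l}\qquad(k,l\in\Lambda).\tag{13}$$

Given a datum, let $\mathfrak u_1\subset\mathfrak n_+$ be the sum of the positive root spaces outside $\mathfrak s_1$. Let $\mathfrak u_2\subset\mathfrak n_-$ be the sum of the negative root spaces outside $\mathfrak s_2$. Let $\mathfrak z_i\subset\mathfrak h$ be the annihilator of $\Gamma_i$. We place objects with index $i$ in the $i$-th copy of $\mathfrak g$. The conditions of the theorem are equivalent to
$$W_k=\mathfrak u_1\oplus\mathfrak u_2\oplus\operatorname{graph}(\Theta_k)\oplus V_k,\qquad V_k\subset\mathfrak z_1\oplus\mathfrak z_2.\tag{14}$$

Indeed, $O_k$ preserves the triangular decomposition exactly when $W_k$ splits accordingly. The first formula of (1) specifies the $\mathfrak n_+$-part of $W_k$. The second says that the $\mathfrak h$-part contains the graph of $\Theta_k$ on $\mathfrak h\cap\mathfrak s_1$. The rest of (14) follows from $W_k=W_{-k}^\perp$ and $(\Theta_kx,\Theta_{-k}y)=(x,y)$.

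Since $\Theta$ is a Lie algebra homomorphism, (14) implies (13).

Conversely, assume (13). Then $O_0$ solves the equation on $\mathfrak g$, so by the Belavin–Drinfeld theorem $W_0$ has the form (14) with $\Theta_0=\theta$. We extend this to all $k$.

**Step 1: the nilpotent parts.** Let $C_k=(O_k+1)\mathfrak g$ and $I_k=\{x:(x,0)\in W_k\}=C_{-k}^\perp$. By (13),
$$[C_k,C_l]\subset C_{k+l},\qquad [C_k,I_l]\subset I_{k+l}.$$

Put $\mathfrak t=(O_0+1)\mathfrak h\subset C_0\cap\mathfrak h$. Its orthogonal complement in $\mathfrak h$ lies in $\ker(O_0-1)$, which is isotropic because $O_0$ is skew. So this complement contains no nonzero real combination of roots, and $\mathfrak t$ separates the weights of $\mathfrak g$. Each $C_k$ is $\mathfrak t$-stable, so it is a sum of root spaces and a subspace of $\mathfrak h$.

Let $e_\alpha\in\mathfrak u_1\subset I_0\subset C_0$. The set
$$U=\{k:e_{-\alpha}\in C_k\}=\{k:(e_\alpha,C_k)\ne0\}$$
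is Zariski open. Suppose it is nonempty. Since $\Lambda^2$ is irreducible, there are $k,l$ with $k,l,-k-l\in U$. Then
$$[e_{-\alpha},[e_{-\alpha},e_\alpha]]\in I_{k+l},\qquad[e_\alpha,[e_\alpha,e_{-\alpha}]]\in C_{-k-l}.$$
These vectors are nonzero multiples of $e_{-\alpha}$ and $e_\alpha$. This contradicts $I_{k+l}\perp C_{-k-l}$.

Thus $C_k\subset\mathfrak s_1\oplus\mathfrak z_1\oplus\mathfrak u_1$ for all $k$, and so $\mathfrak u_1\subset I_k$. The same argument applies to the second copy of $\mathfrak g$. Therefore
$$W_k=\mathfrak u_1\oplus\mathfrak u_2\oplus W_k',\qquad W'_k\subset(\mathfrak s_1\oplus\mathfrak z_1)\oplus(\mathfrak s_2\oplus\mathfrak z_2).$$

**Step 2: the semisimple parts.** The space $W'_k$ is a module over $\operatorname{graph}(\theta)\cong\mathfrak s_1$. Its trivial isotypic component is a subspace $V_k\subset\mathfrak z_1\oplus\mathfrak z_2$. For each simple ideal $\mathfrak s\subset\mathfrak s_1$ it has a component
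$$\mathfrak s\otimes H_k\subset\mathfrak s\otimes\mathbb C^2\cong\mathfrak s\oplus\theta\mathfrak s.$$
The dimensions of these components are upper semicontinuous in $k$ and have constant sum. Since $\Lambda$ is connected, they are constant. So $H_k$ is a line $[1:\chi(k)]$, where $\chi:\Lambda\to\mathbb P^1$ is a morphism with $\chi(0)=1$.

By (13), $\chi(k+l)=\chi(k)\chi(l)$ whenever $\chi(l)\ne0,\infty$. If $\chi$ took the value $0$ or $\infty$, it would take that value on a nonempty open set, and hence at $0$. So $\chi$ is an algebraic character of $\Lambda$. It is therefore a Laurent monomial in $z$, that is, the symbol of a shift. This proves (14).

**Step 3: existence and parameters.** Fix a datum. Formula (1) and skewness determine $O$ on $\mathfrak n_\pm\otimes A$.

Let $h_\alpha$ be the simple coroots. Put $v_\alpha(k)=(1-\Theta_k)h_\alpha$ for $\alpha\in\Gamma_1$, and $v_\alpha(k)=h_\alpha$ for the other simple roots. This is a unipotent change of basis of $\mathfrak h$, so its inverse is regular in $k$. Skew local operators on $\mathfrak h\otimes A$ thus correspond to regular matrices
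$$\rho_{\alpha\beta}(k)=(O_kv_\alpha(k),v_\beta(-k))\quad\text{with}\quad\rho_{\alpha\beta}(k)=-\rho_{\beta\alpha}(-k).$$
Formula (1) prescribes exactly the rows indexed by $\Gamma_1$. The prescribed $\Gamma_1\times\Gamma_1$ block is skew, because $\Theta$ is an isometry. Skewness then determines the columns indexed by $\Gamma_1$. The remaining block, of size $r-|\Gamma_1|$, is an arbitrary skew one. ∎
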